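# Morse–Conley–Floer Homology for Elliptic Equations without Variational Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bounded solutions of an elliptic equation on a cylinder form a dynamical system, although the initial value problem is ill posed. For gradient equations, Floer homology takes the place of the Conley index of this system. We construct a homological Conley index for every compact isolated set of solutions of an arbitrary nonlinear elliptic system on a cylinder, of any order and with values in any manifold. The index is finite dimensional, is invariant under continuation, and satisfies the Morse–Conley relations. It equals Floer homology for graded Morse–Smale equations, and the classical index for ordinary differential equations. As an application, Floer's computation for closed symplectically aspherical manifolds is extended from Hamiltonian vector fields to all vector fields.

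*AMS Subject Class:* 37B30, 35J60, 53D40, 58B05

*Keywords:* Conley index, Floer homology, elliptic equations on cylinders, semi-infinite cycles

## 1. Introduction

We construct a Conley index for elliptic equations that requires neither a flow nor an action functional. We begin with the two theories that it extends.

### 1.1. Conley index and Floer homology

The Conley index [Co] makes no assumption on the dynamics, but it needs a flow. Floer homology [F1] needs no flow, but it needs a gradient structure: its generators are the stationary solutions, and every bounded solution must connect two of them.

Rot and Vandervorst [RV] rebuilt the finite dimensional index from the Morse homology of Lyapunov functions. Their stated goal [RV, §1.4] was an intrinsic index for strongly indefinite elliptic problems, which would carry Floer homology beyond gradient systems. This paper provides such an index.

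### 1.2. Morse–Conley–Floer homology of an elliptic equation

Let $P$ be a compact manifold, and let $M\subset\mathbb R^\nu$ be a properly embedded manifold without boundary. We consider equations
$$F(u)=0,\qquad u:\mathbb R\times P\to M. \tag{1.1}$$
Here $F$ is a smooth nonlinear differential operator of order $m\ge1$, with values in a vector bundle over $P\times M$, which commutes with translations of $s\in\mathbb R$. If $\partial P\neq\varnothing$, then $F$ includes boundary conditions of order less than $m$. We assume that the linearization $D_u$ at each solution is elliptic and satisfies the complementing condition on $\mathbb R\times\partial P$. Fix an integer $k>m+3+\frac12\dim P$.

The *jet* of a smooth solution at time $s$ is the sequence $(\partial_s^iu(s,\cdot))_{i\ge0}$, with the product of the $C^\infty$ topologies. Let $S$ be a translation invariant set of entire solutions which is compact in $C^\infty_{\rm loc}$.

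- $S$ is *isolated* if its set of jets has a neighborhood such that every entire solution with all jets in this neighborhood belongs to $S$.
- A *continuation* is a compact isolated invariant set of pairs $(u,\lambda)$ for a smooth family $F_\lambda$, $\lambda\in[0,1]$, where $\lambda$ is included in the jet. Its fibers are denoted by $S_\lambda$.
- Morse decompositions and attractor–repeller pairs refer to the translation flow on $S$.
- An *equilibrium* is a solution $p$ independent of $s$. It is *hyperbolic* if $D_p$ is invertible on the Sobolev space $H^k(\mathbb R\times P)$.

**Theorem A.** *To every compact isolated invariant set $S$ of (1.1) one can associate an $\mathbb F_2$-vector space $HI(S,F)$, well defined up to isomorphism, with the following properties.*

(i) *$HI(S,F)$ is finite dimensional, and $HI(\varnothing,F)=0$.*

(ii) *Along a continuation, $HI(S_0,F_0)\cong HI(S_1,F_1)$.*

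(iii) *An attractor–repeller pair $(S_a,S_r)$ in $S$ gives an exact triangle*
$$HI(S_a,F)\to HI(S,F)\to HI(S_r,F)\xrightarrow{\partial}HI(S_a,F).$$

(iv) *A hyperbolic equilibrium $p$ is isolated, and $HI(\{p\},F)=\mathbb F_2$.*

(v) *Suppose that $S$ consists of finitely many hyperbolic equilibria and of solutions connecting them. Suppose that, for each solution $u\in S$ from $q$ to $p$, the operator $D_u$ is onto and has index $\mu(q)-\mu(p)$, where $\mu$ is integer valued. Then $HI(S,F)$ is the homology of Floer's complex. This complex is generated by the equilibria, and its boundary counts the connections of index one up to translation, modulo two.*

(vi) *If $P$ is a point and $F(u)=u'-Y(u)$, then $HI(S,F)$ is the homological Conley index over $\mathbb F_2$.*

As in Floer theory, an integer grading need not exist. A *grading of $S$* is defined in Section 4.1. It grades $HI$ by $\mathbb Z$ and gives $\partial$ degree $-1$. A grading of a continuation makes the isomorphism in (ii) graded. In (v) and (vi) there are gradings which give the usual degrees.

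For a Morse decomposition $\{S_i\}$ of a graded set, repeated use of (iii) gives the Morse–Conley relations
$$\sum_iP_t(S_i)=P_t(S)+(1+t)Q_t. \tag{1.2}$$
Here $P_t$ is the Poincaré polynomial of $HI$, and $Q_t$ is a Laurent polynomial with non-negative coefficients. Without a grading, (1.2) holds at $t=1$. Finiteness in (i) is not a formality, since the bounded solutions of an elliptic system can form an infinite dimensional set [MZ].

### 1.3. Floer's equation for arbitrary vector fields

Let $(M,\omega)$ be a closed symplectic manifold with $\omega|_{\pi_2(M)}=0$. For $t\in S^1=\mathbb R/\mathbb Z$, let $J_t$ be $\omega$-tame almost complex structures and let $Y_t$ be vector fields, both smooth in $t$. Consider
$$\partial_su+J_t(u)\bigl(\partial_tu-Y_t(u)\bigr)=0. \tag{1.3}$$

**Theorem B.** *For every $Y$, the solutions of (1.3) with bounded gradient and contractible loops $u(s,\cdot)$ form a compact isolated invariant set $S$, and*
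$$HI(S,F)\cong H_*(M;\mathbb F_2)$$
*as vector spaces. Hence every Morse decomposition of $S$ satisfies $\sum_i\dim HI(S_i,F)\ge\dim H_*(M;\mathbb F_2)$.*

The vector field need not be Hamiltonian, symplectic or small, and there may be no equilibria at all. For instance, a nonzero constant field on a flat complex torus has no contractible $1$-periodic orbits. Its homology is carried by the solutions $u(s,t)=x+sJY$.

**Corollary C.** *Suppose that the contractible $1$-periodic orbits of $Y$ are hyperbolic equilibria of (1.3). Then at least one of the following holds:*

- *their number is at least $\dim H_*(M;\mathbb F_2)$;*
- *$S$ contains a cycle of connecting solutions;*
- *some solution in $S$ fails to converge to an equilibrium at one of its ends.*

Indeed, if the last two alternatives fail, then the equilibria form a Morse decomposition. For Hamiltonian $Y$ the action excludes these two alternatives, and one recovers Floer's case of the Arnold conjecture.

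### 1.4. Method and earlier work

For equations on a linear space with a fixed linear principal part, a Conley index can be obtained by Galerkin approximation [FSV, GIP, Iz, Ma]. This uses a global splitting into positive and negative modes. For equations such as (1.3), such a splitting is obstructed in general by the polarization class [CJS]. Floer homologies for elliptic systems and travelling waves [AV, BBV] avoid approximation but use a gradient or gradient-like structure. To our knowledge no index was available when both structures are absent.

We regard the solutions on a thin slab as a correspondence between the solutions near its two ends. This correspondence acts on a homology of semi-infinite cycles, and $HI$ is the direct limit under the action. No Lyapunov function, gluing theorem or unique continuation theorem is used.

Several ingredients come from earlier work.

- Semi-infinite cycles go back to Atiyah and to Mrowka and Ozsváth. The closest construction is that of Lipyanskiy [Li], in which correspondences act by fiber products. There compactness comes from an action functional. Here it comes from isolation.
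- Our polarizations are a version of the essential subbundles of Abbondandolo and Majer [AM].
- Our cycles are pseudocycles in the sense of [MS]. They carry an auxiliary equation, as in Kuranishi charts and in [Jo].
- Passing to a limit under an index map, and building index pairs from $\epsilon$-chains, are ideas from the index theory of maps [Mr, FR].

Sections 2–4 develop the index for abstract correspondences. Sections 5 and 6 prove Theorem A, and Section 7 proves Theorem B. We do not treat integer coefficients, or solution sets that are noncompact because of bubbling.

## 2. Polarized manifolds and semi-infinite homology

Hilbert spaces are real and separable, and may be finite dimensional. Manifolds are smooth, metrizable, separable and modelled on such spaces. Fix a smooth function $\chi:\mathbb R\to[0,1]$ which is $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$.

### 2.1. Polarized manifolds

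**Definition 2.1.** Let $X$ be a manifold and $\pi:X\to E$ a continuous map to a Hilbert space. A set $A\subset X$ is *horizontal* if $\pi(A)$ is precompact. A chart $\varphi=(\varphi^+,\varphi^-):U\to E^+\times E^-$ is *split* if a subset $A\subset U$ is horizontal exactly when $\varphi^-(A)$ is precompact. We call $X$ *polarized* if it is covered by split charts.

The space $E^+$ plays the role of the stable directions. Only the family of horizontal sets will matter. We polarize $X\times E^+\times E^-$ by $(x,a,b)\mapsto(\pi(x),b)$. We polarize $X\times\mathbb R$ by $\pi\times{\rm id}$, and in its split charts we count $\mathbb R$ as part of $E^+$.

Let $\psi$ be a transition map between split charts. Then $\psi^-(\cdot,b)$ has precompact image, so its derivative $\partial_+\psi^-$ is compact. The same holds for $\psi^{-1}$. Hence $\partial_+\psi^+$ and $\partial_-\psi^-$ are Fredholm, with opposite indices. The cocycle ${\rm ind}\,\partial_-\psi^-$ defines a principal $\mathbb Z$-bundle $\hat X\to X$.

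### 2.2. Cycles

A *patch* $c=(Z,\sigma,g)$ consists of a manifold $Z$ and smooth maps $\sigma:Z\to X$ and $g:Z\to G$, with $G$ a Hilbert space, such that $(\varphi^-\sigma,g)$ is Fredholm for all split charts $\varphi$. It stands for the possibly singular set $\sigma(g^{-1}(0))$. The Fredholm index lifts $(\sigma,g)$ to a continuous map $\hat c:Z\to\hat X\times G$. We use the following notation.

- $\bar c$ is the closure of $\hat c(Z)$.
- The *support* $|c|$ is the image in $X$ of $\bar c\cap(\hat X\times\{0\})$.
- The *limit set* $\Omega(c)$ consists of the limits of sequences $\hat c(z_n)$ for which $(z_n)$ has no convergent subsequence.

A subset of $\hat X\times G$ is *negligible* if it is covered by countably many sets $\hat c_i(Z_i)+j_i$, where the $c_i$ are patches and the integers $j_i\ge2$ act on $\hat X$. Thus, in a chart, its part of index $d$ is covered by patches of index at most $d-2$.

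**Definition 2.2.** Let $L\subset X$ be locally closed and horizontal. A patch $c$ is a *cycle on $L$* if:

(C1) the map $\pi\times{\rm id}:\bar c\to E\times G$ is proper;

(C2) $|c|\cap\bar L\subset L$;

(C3) $\Omega(c)$ is negligible over some neighborhood of $L\times\{0\}$ in $X\times G$.

Cycles that are isomorphic over a neighborhood of $L\times\{0\}$ are identified.

By (C1) and (C2), the set $|c|\cap L$ is compact. A cycle is identified with its restriction to any open neighborhood of $(|c|\cap L)\times\{0\}$. We call such a restriction *shrinking*. In particular, cycles depend only on a neighborhood of $L$ in $X$.

A *concordance* from $c_0$ to $c_1$ is a cycle on $L\times[0,1]\subset X\times\mathbb R$ which is isomorphic to $c_i\times\mathbb R$ over a neighborhood of $L\times\{i\}\times\{0\}$. After shrinking, these isomorphisms hold over intervals of fixed length, so concordances can be glued. The *stabilization* of $c$ by a Hilbert space $G'$ is $(Z\times G',\sigma,g\times{\rm id})$.

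**Definition 2.3.** Two cycles are equivalent if they become concordant after stabilizing both and identifying their spaces $G$ linearly. The set of classes is denoted by $\mathcal H(L)$.

Most concordances below are obtained from a cycle by a construction that applies to every patch, shifts all indices equally, and creates no new limit points near the relevant set. Applying the same construction to the patches $c_i$ then verifies (C3). We do not repeat this each time.

After stabilization we may take $G=\ell^2$. The identification is irrelevant, because $GL(\ell^2)$ is connected [Ku]. Disjoint union therefore defines an addition. Adjoining a real variable $y$ with the equation $y^2-1+2\chi(t)=0$ gives a concordance from two copies of a stabilization of $c$ to the empty cycle. So $\mathcal H(L)$ is an $\mathbb F_2$-vector space. A trivialization of $\hat X$ near $L$ grades it by the index, which is bounded near $L\times\{0\}$ by (C1).

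Let $L'$ be closed in $L$ and put $L''=L\setminus L'$. A cycle on $L$ is also a cycle on $L'$. A cycle on $L''$ becomes a cycle on $L$ once it is shrunk away from $\bar L\setminus L''$. This defines *extension* and *restriction* maps
$$\mathcal H(L'')\to\mathcal H(L)\to\mathcal H(L'). \tag{2.1}$$
They are functorial and commute with each other.

### 2.3. The exact triangle

**Lemma 2.4.** *The sequence (2.1) is exact at $\mathcal H(L)$.*

*Proof.* The composition is clearly zero. Let $c=(Z,\sigma,g)$ restrict to zero. After stabilizing, there is a concordance $a=(Z_a,(\sigma_a,t),g_a)$ on $L'$ from $c$ to the empty cycle. The projection $K\subset L'$ of $|a|\cap(L'\times[0,1])$ is compact and contains $|c|\cap L'$.

Choose an open set $O\supset K$ with $O\cap\bar L\subset L$, and $\eta>0$, such that over $O$ and for $|g_a|<\eta$:

- $\Omega(a)$ is negligible for $-\eta<t<1+\eta$;
- $a=c\times\mathbb R$ for $|t|<\eta$;
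- $a$ is empty for $|t-1|<\eta$.

Let $f:X\to[0,1]$ be smooth, supported in $O$ and equal to $1$ near $K$. With a new time variable $t'$, consider the patches
$$\bigl(Z_a\times\mathbb R,\ (\sigma_a,t'),\ (g_a,\ t-\chi(t')f\circ\sigma_a)\bigr)\quad\text{over }O,$$
$$\bigl(Z\times\mathbb R^2,\ (\sigma,t'),\ (g,t)\bigr)\quad\text{over }X\setminus{\rm supp}f.$$
Restrict both to the region where the last two components have norm less than $\eta$. They then agree over the overlap, and we glue them.

Condition (C1) is inherited from the two pieces. Condition (C2) holds because the support lies over $|c|\cup{\rm supp}f$. Condition (C3) holds because the first piece is the pull-back of $a$ by a submersion. We obtain a concordance on $L$ from a stabilization of $c$ to a cycle $c_1$.

A point $x\in|c_1|\cap L'$ would lie in $O$ and satisfy $(x,f(x))\in|a|$. Then $x\in K$ and $f(x)=1$, where $a$ is empty. Hence $|c_1|$ misses $L'$, and $c_1$ comes from $L''$. ∎

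**Lemma 2.5.** (a) *Let $B\subset E^+$ be open and convex, and let $b\in B$. Then $c\mapsto c\times\{b\}\times E^-$ is an isomorphism $\mathcal H(L)\to\mathcal H(L\times B\times\{0\})$.*

(b) *$\mathcal H(L\times[0,1))=0$, and restriction from $L\times[0,1]$ to either end is an isomorphism.*

*Proof.* (a) We treat the two factors separately. A cycle on $L\times\{0\}\subset X\times E^-$ is the same as a cycle on $L$ with $G$ replaced by $G\times E^-$. This defines an inverse map. One composition is a stabilization, and the other becomes a stabilization after rotating $E^-\times E^-$.

Now let $c$ be a cycle on $L\times B$. Shrink it so that the $E^+$-coordinate of $\bar c$ lies in $B$. By (C1), forgetting this coordinate is a proper, hence closed, map on $\bar c$. So forgetting it gives a cycle on $L$, whose limit set is the projection of $\Omega(c)$. Contracting the coordinate linearly to $b$ shows that this is the inverse map.

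(b) Shrink a cycle so that $t<1$ on $\bar c$, and translate $t$ down by $1$. This is a concordance to the empty cycle. By Lemma 2.4, restriction to an end is therefore injective. It is surjective by (a) with $E^-=\mathbb R$. ∎

The next proof is the usual mapping cone argument, cf. [Bl, §21.4].

**Proposition 2.6.** *There is a map $\partial:\mathcal H(L')\to\mathcal H(L'')$, natural for extensions and restrictions, which completes (2.1) to an exact triangle. It is given by*
$$\partial[Z,\sigma,g]=[Z,\sigma,(g,f\circ\sigma-a)], \tag{2.2}$$
*where $0<a<1$, and $f:X\to[0,1]$ is smooth, equals $1$ near $|c|\cap L'$, and is supported in a small neighborhood of that set.*

*Proof.* Put
$$\Sigma=(L\times\{0\})\cup(L'\times[0,1)),\qquad\Sigma_1=(L\times[0,1])\setminus(L'\times\{1\}),\qquad\Sigma_2=\Sigma\cup(L\times(-1,0]).$$
We use Lemmas 2.4 and 2.5 throughout.

We first show that the extension $\mathcal H(L''\times\{0\})\to\mathcal H(\Sigma)$ is an isomorphism. It is onto, since the complement is $L'\times[0,1)$. It can be identified with the composition
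$$\mathcal H(L''\times[0,1])\to\mathcal H(\Sigma_1)\to\mathcal H(\Sigma).$$
The first arrow is injective, as one sees by restricting to $L''\times\{1\}$. The second is injective because $\Sigma_1\setminus\Sigma=L''\times(0,1]$.

Define $\partial$ as the composition
$$\mathcal H(L')\cong\mathcal H(L'\times(0,1))\to\mathcal H(\Sigma)\cong\mathcal H(L'').$$
Exactness at $\mathcal H(L'')$ is Lemma 2.4 for $L\times\{0\}\subset\Sigma$.

The restriction $\mathcal H(\Sigma_2)\to\mathcal H(L'\times(-1,1))$ is injective, since the complement is $L''\times(-1,0]$. Its composition with the extension from $L'\times(0,1)$ is an isomorphism. So both maps identify $\mathcal H(\Sigma_2)$ with $\mathcal H(L')$. Exactness at $\mathcal H(L')$ is now Lemma 2.4 for $\Sigma\subset\Sigma_2$.

Finally, $(Z,(\sigma,f\circ\sigma-a),g)$ is a cycle on $L\times[0,1)$, so its restriction to $\Sigma$ is zero. This restriction is the disjoint union of $c\times\{1-a\}$ and a cycle on $L''\times\{0\}$. That gives (2.2). ∎

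As usual, the triangles yield natural Mayer–Vietoris sequences for two open or two closed sets.

### 2.4. Finiteness

**Lemma 2.7.** *Let $B\subset E^+$ be open and convex and let $K\subset E^-$ be compact and convex, both non-empty. Then $\mathcal H(B\times K)=\mathbb F_2$, generated by $\{b\}\times E^-$.*

*Suppose that a cycle on $B\times\{0\}$ has no limit points over $B\times\{0\}\times\{0\}$, and that the zeros of $(\sigma^-,g)$ over $B$ are regular and of index zero. Then its class is the number of these zeros modulo two.*

*Proof.* First let $K=\{0\}$. By Lemma 2.5 we may assume that $X$ is a point. A cycle is then a Fredholm map $g:Z\to G$, and we may take it to have constant index $d$.

If $d\ge1$, then $Z\times(-\infty,\frac12)$ is a concordance to the empty cycle. Indeed, it has index $d+1\ge2$, and its additional limit points are covered by the patch $\{\frac12\}\times G$ of index zero.

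If $d\le0$, the Sard–Smale theorem [Sm] gives a small regular value of $g$ outside the limit set. Translating this value to $0$ is a concordance. The cycle is then empty if $d<0$, and is a finite union of copies of ${\rm id}_G$ if $d=0$.

For a concordance of index one, the preimage over $[0,1]$ of a generic small value is a compact $1$-manifold. So the parity of the number of copies is an invariant.

In general we may assume $0\in K$. Restriction to $B\times\{0\}$ is onto. A class in its kernel comes from $B\times(K\setminus\{0\})$, where it has compact support. It therefore vanishes on $B\times\delta K$ for some $\delta>0$. The dilations $(\sigma^+,\sigma^-/\theta)$, $\delta\le\theta\le1$, form a concordance on $B\times K$. So the class is zero. ∎

The following proposition adapts Wilder's finiteness argument from sheaf theory [Br, II.17].

**Proposition 2.8.** *Let $C_1,\dots,C_n\subset X$ be closed sets, each contained in a split chart. Let $W$ be closed and horizontal, with an open neighborhood $O$. There is a closed horizontal set $W'$, with $W\subset W'\subset O$, that has the following property. For every compact $A\subset\bigcup C_i$ and every open $V\supset A$, there is an open $V'$ with $A\subset V'\subset V$ such that*
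$$\mathcal H(V'\cap W')\to\mathcal H(V\cap W)$$
*has finite rank.*

*Proof.* Choose open sets $U_i\supset C_i$ whose closures lie in the domains of split charts $\varphi_i$. Choose a closed neighborhood $O_1\subset O$ of $W$. The closed convex hull $K_i$ of $\varphi_i^-(W\cap U_i)$ is compact. Put
$$R_i=\bar U_i\cap(\varphi_i^-)^{-1}(K_i),\qquad W^+=W\cup\bigcup_i(R_i\cap O_1).$$

*One chart.* We claim that $W^+$ works whenever $A$ lies in a single $C_i$. We may assume $V\subset U_i$.

Call a *box* the product of an open convex subset of $E^+$ with the intersection of $K_i$ and finitely many open half-spaces. The complement of such an intersection in $K_i$ is a finite union of compact convex sets. By Lemma 2.7 and the exact sequences, $\mathcal H$ is finite dimensional on boxes, on finite unions of boxes, and on differences of such unions.

Boxes form a basis of the topology of $R_i\cap U_i$. Cover $A\cap R_i$ by finitely many boxes in $V$, each of which either lies in $O_1$ or misses $W$. Let $Q_1$ be their union, and let $Q_0$ be the union of those that miss $W$. Put $V'=V\setminus(R_i\setminus Q_1)$. There are closed inclusions
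$$V'\cap W\subset Q_1\setminus Q_0\subset V'\cap W^+.$$
So the map factors through the finite dimensional space $\mathcal H(Q_1\setminus Q_0)$.

*Induction.* Put $W_0=W$ and $W_j=W_{j-1}^+$. We show that $W_j$ works for $A\subset C_1\cup\dots\cup C_j$. For $j\ge2$ write $A=A_1\cup A_2$, with compact sets $A_1\subset C_1\cup\dots\cup C_{j-1}$ and $A_2\subset C_j$.

Choose neighborhoods $V_i\subset V$ of $A_i$ such that $\mathcal H(V_i\cap W_{j-1})\to\mathcal H(V\cap W)$ has finite rank. Choose a neighborhood $V_0$ of $A_1\cap A_2$ such that $\mathcal H(V_0\cap W_j)\to\mathcal H(V_1\cap V_2\cap W_{j-1})$ has finite rank. Finally choose neighborhoods $V_i'\subset V_i$ of $A_i$ with $V_1'\cap V_2'\subset V_0$, and put $V'=V_1'\cup V_2'$.

By Mayer–Vietoris, a subspace of finite codimension in $\mathcal H(V'\cap W_j)$ is mapped into the image of
$$\mathcal H(V_1\cap W_{j-1})\oplus\mathcal H(V_2\cap W_{j-1})\to\mathcal H((V_1\cup V_2)\cap W_{j-1}).$$
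Its image in $\mathcal H(V\cap W)$ is therefore finite dimensional. Take $W'=W_n$. ∎

## 3. Fredholm correspondences and blocks

### 3.1. Correspondences

**Definition 3.1.** Let $X$ be polarized, and let $l,r:\Gamma\to X$ be smooth maps from a manifold. A closed set $N\subset\Gamma$ is a *window* if:

(W1) $l(N)$ is horizontal;

(W2) $\pi$ is proper on the closure of $r(N)$;

(W3) $(l,r):N\to X\times X$ is proper.

We call $\Gamma$ a *Fredholm correspondence* if each point has a window as a neighborhood, and $(\varphi^+l,\varphi'^-r)$ is Fredholm for all split charts $\varphi,\varphi'$.

By (W1) the operator $d(\varphi^-l)$ is compact. Hence the Fredholm condition does not depend on the charts. Adding the Fredholm index defines an isomorphism $l^*\hat X\to r^*\hat X$, which we call *transport*.

Points of $X$ are called *states*, and points of $\Gamma$ *transitions*. Choose a metric $d$ on $X$ for which $\pi$ is Lipschitz. A sequence $(\gamma_n)$ is an *orbit* if $r\gamma_n=l\gamma_{n+1}$, and an *$\epsilon$-chain* if $d(r\gamma_n,l\gamma_{n+1})<\epsilon$. A state may have many forward orbits or none.

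Let ${\rm Inv}(N)$ be the union of the bi-infinite orbits in $N$. A set $S\subset\Gamma$ is an *isolated invariant set*, with *isolating window* $N$, if $S={\rm Inv}(N)\subset{\rm int}\,N$.

**Lemma 3.2.** *Let $N$ be a window and let $\epsilon_j\to0$. A sequence of $\epsilon_j$-chains in $N$ whose domains exhaust $\mathbb Z$ has a subsequence that converges termwise to an orbit. The same holds for domains exhausting $\mathbb N$, if the initial states converge.*

*Consequently ${\rm Inv}(N)$ is compact, forward orbits in $N$ converge to it, and those that start close enough to it stay in any given neighborhood of it.*

*Proof.* For fixed $n$, the states $r\gamma_n^j$ form a horizontal sequence by (W1). A subsequence converges by (W2), and then $l\gamma^j_{n+1}$ converges too. Apply (W3) and a diagonal argument.

For the last assertion, suppose that forward orbits with $\gamma_0^j\to\gamma\in{\rm Inv}(N)$ leave an open neighborhood of ${\rm Inv}(N)$. Precede each of them by the past of $\gamma$, and shift the time of leaving to $0$. The limit is a bi-infinite orbit in $N$ that is not contained in the neighborhood, which is absurd. ∎

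### 3.2. The action on cycles

A *spray* is a smooth family of diffeomorphisms $\kappa_h$ of $X$, with $h$ in a closed ball $D$ of a Hilbert space and $\kappa_0={\rm id}$. We require that $(x,h)\mapsto\kappa_h^{\pm1}(x)$ maps the product of a horizontal set and a compact set to a horizontal set. Thus each $\kappa_h$ carries split charts to split charts.

An example is $x\mapsto x+\beta(x)h$ in a split chart, where $\beta$ is a bump function and $h$ is small. By composing finitely many of these, one obtains a spray for which $\partial_h\kappa|_{h=0}$ is onto along any given compact set.

**Proposition 3.3.** *Let $L,L_1$ be locally closed and horizontal. Let $N$ be a window and $V\supset L$ an open set, such that*
$$\gamma\in N,\ l\gamma\in V,\ r\gamma\in\bar L_1\quad\Longrightarrow\quad\gamma\in{\rm int}\,N,\ l\gamma\in L,\ r\gamma\in L_1. \tag{3.1}$$
*Let $T$ be the set of these transitions. Then $\Gamma$ induces a linear map $\tau:\mathcal H(L)\to\mathcal H(L_1)$, which depends on $N$ and $V$ only through $T$. It is defined on cycles, and*
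$$|\tau c|\cap L_1\subset r(T\cap l^{-1}|c|). \tag{3.2}$$

*Proof.* Shrink $c=(Z,\sigma,g)$ so that $|c|\subset V$. The set $T_c=T\cap l^{-1}|c|$ is compact by (W2) and (W3). Choose a spray and an open set $N^\circ\subset N$ containing $T_c$, such that $(\gamma,h)\mapsto\kappa_h(l\gamma)$ is a submersion on $N^\circ\times{\rm int}\,D$. Define $\tau c=(Z',\sigma',g')$ by
$$Z'=\{(z,\gamma,h)\in Z\times N^\circ\times{\rm int}\,D:\ \sigma(z)=\kappa_h(l\gamma)\},\qquad\sigma'=r\gamma,\qquad g'=(g(z),h).$$

*This is a patch.* Take split charts $\varphi$ at $l\gamma$, $\varphi\kappa_h^{-1}$ at $\sigma(z)$, and $\varphi'$ at $r\gamma$. The linearization of $(\varphi'^-\sigma',g')$ has the same kernel and cokernel as
$$(\zeta,\xi)\mapsto\bigl(d\sigma\,\zeta-dl\,\xi,\ dg\,\zeta,\ dr^-\xi\bigr).$$
Modulo the compact operator $dl^-$, this is triangular with diagonal entries $(d\sigma^-,dg)$ and $(-dl^+,dr^-)$. So it is Fredholm, and its index is obtained from that of $c$ by transport.

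*This is a cycle.* Let $\bar Z$ be the set of $(\hat x,y,\gamma,h)\in\bar c\times N\times D$ with $x=\kappa_h(l\gamma)$. We claim that $(\pi r\gamma,y,h)$ is proper on $\bar Z$. Suppose that it converges along a sequence. Then the points $x$ form a horizontal set by (W1), so $\hat x$ subconverges by (C1). Hence $l\gamma$ subconverges. Next $r\gamma$ subconverges by (W2), and $\gamma$ subconverges by (W3).

This proves the claim, and with it (C1) for $\tau c$. A point of $\bar Z$ over $\bar L_1\times\{0\}$ has $\gamma\in T_c$ and $x\in L$. This gives (C2) and (3.2).

By properness, over a small neighborhood of $L_1\times\{0\}$ we have $\gamma\in N^\circ$ and $h\in{\rm int}\,D$, and $(x,y)$ lies where $\Omega(c)$ is negligible. A limit point of $\tau c$ there comes from a point with $(\hat x,y)\in\Omega(c)$. It is therefore covered by the patches $\tau c_i$, which gives (C3).

*Independence of choices.* The same properness shows that $\tau c$ does not depend on $N^\circ$, on the radius of $D$, or on the shrinking. The construction carries concordances to concordances. For two sprays $\kappa,\kappa'$, apply it to the family $\kappa'_{\chi(t)h'}\kappa_{(1-\chi(t))h}$. This gives a concordance between stabilizations of the two resulting cycles. ∎

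### 3.3. Blocks

A *block* is a set $L$, together with its set of transitions $T$, for which (3.1) holds with $L_1=L$. It takes the place of an index pair. Define
$$I(L)=\varinjlim\bigl(\mathcal H(L)\xrightarrow{\tau}\mathcal H(L)\xrightarrow{\tau}\cdots\bigr).$$
By (3.1) and induction, a termwise limit of orbits in $T$ is again in $T$, provided that its initial state lies in $L$.

**Lemma 3.4.** *Let $L$ be a block.*

(a) *If $T$ contains no infinite forward orbit, then $I(L)=0$.*

(b) *Let $L'$ be closed in $L$ and backward invariant, meaning that $\gamma\in T$ and $r\gamma\in L'$ imply $l\gamma\in L'$. Then $L'$ and $L''=L\setminus L'$ are blocks, and there is an exact triangle*
$$I(L'')\to I(L)\to I(L')\to I(L'').$$

*Proof.* (a) By Lemma 3.2, the orbit segments in $T$ that start in the compact set $|c|\cap L$ have bounded length. By (3.2), $\tau^nc=0$ for large $n$.

(b) Condition (3.1) holds for $L'$ with the same $V$, and for $L''$ with $V\setminus\bar L'$. By construction $\tau$ commutes with extension and restriction.

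Apply this to the correspondence $\Gamma\times\mathbb R$ on $X\times\mathbb R$. All sets in the proof of Proposition 2.6 are blocks for it. The sprays need act only on $X$, so $\tau$ commutes with the isomorphisms of Lemma 2.5. It therefore commutes with $\partial$. Direct limits preserve exactness. ∎

## 4. Morse–Conley–Floer homology

### 4.1. Existence and independence of index blocks

**Definition 4.1.** A block $L$ is an *index block* for an isolated invariant set $S$ if:

(I1) every infinite forward orbit in $T$ converges to $S$;

(I2) those that start close enough to $S$ stay in any given neighborhood of $S$;

(I3) every infinite forward orbit that stays close enough to $S$ lies in $T$.

From now on forward orbits are infinite. To construct an index block, take an isolating window $N$. By Lemma 3.2 there is an $\epsilon>0$ such that all bi-infinite $\epsilon$-chains in $N$ lie in ${\rm int}\,N$. Define:

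- $V$, the open $\epsilon$-neighborhood of the final states of backward infinite $\epsilon$-chains in $N$;
- $W$, the closure of the initial states of forward infinite $\epsilon$-chains in $N$;
- $O$, the open $\epsilon$-neighborhood of $W$.

A transition $\gamma\in N$ from $V$ to $O$ lies on a bi-infinite $\epsilon$-chain. Hence
$$\gamma\in N,\ l\gamma\in V,\ r\gamma\in O\quad\Longrightarrow\quad\gamma\in{\rm int}\,N,\ l\gamma\in W,\ r\gamma\in V. \tag{4.1}$$
So $L=V\cap W$ is a block. Lemma 3.2 gives (I1) and (I2). Property (I3) holds because $l(S)\subset V$.

**Proposition 4.2.** *All index blocks $L$ for $S$ have isomorphic spaces $I(L)$.*

*Proof.* The states of $L$ that have a forward orbit in $T$ form a closed, backward invariant subset. Its complement contains no forward orbit. By Lemma 3.4 we may therefore assume that every state of $L$ has a forward orbit. We then call $L$ *reduced*.

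Let $N_0$ be an isolating window small enough for (I3). Let $W_0\subset L$ be the set of initial states of forward orbits in $N_0$. Let $L_0\subset W_0$ consist of the states all of whose forward orbits in $T$ lie in ${\rm int}\,N_0$.

The set $L_0$ is forward invariant. It contains $l(S)$, by (I2) applied to orbits preceded by a transition of $S$. It is also open in $L$. To see this, take forward orbits whose initial states tend to $x\in L_0$. A subsequence converges to an orbit from $x$, which lies in ${\rm int}\,N_0$ and converges to $S$. The approximating orbits thus stay in ${\rm int}\,N_0$ until they are close to $S$, and they stay there afterwards by (I2).

If $L_1\subset L_0$ is any open forward invariant neighborhood of $l(S)$ in $L$, then $L\setminus L_1$ contains no forward orbit, by (I1). Hence
$$I(L_1)\cong I(L). \tag{4.2}$$
The set $L_1$ is open in $W_0$, and its transitions are exactly the $\gamma\in N_0$ with $l\gamma\in L_1$ and $r\gamma\in W_0$. This description does not involve $L$. Given two index blocks, choose $N_0$ small enough for both, and take for $L_1$ the intersection of their sets $L_0$. ∎

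**Definition 4.3.** The *Morse–Conley–Floer homology* of $S$ is $HI(S,\Gamma)=I(L)$, for any index block $L$. A *grading* of $S$ is a trivialization of $\hat X$ over $l(S)$ which is preserved by transport along $S$.

The homology depends only on a neighborhood of $S$, and it vanishes for $S=\varnothing$. A grading extends to a neighborhood of the compact set $l(S)$, and the extension is preserved by transitions near $S$. Using blocks in this neighborhood, $\tau$ has degree zero and $HI$ is graded. By (2.2), $\partial$ has degree $-1$.

### 4.2. Finite dimensionality

**Theorem 4.4.** *$HI(S,\Gamma)$ is finite dimensional.*

*Proof.* Choose $N$ so small that $r(N)$ is covered by finitely many closed sets $C_i$, each in a split chart. Take $V,W,O$ as in Section 4.1, and take $W'$ from Proposition 2.8.

The closure of $r(N\cap l^{-1}V)$ lies in $V$. By (W2) it meets $W'$ in a compact set $A$. Choose an open set $V'\supset A$ such that $\mathcal H(V'\cap W')\to\mathcal H(V\cap W)$ has finite rank.

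By (4.1), Proposition 3.3 applies with $L=V\cap W$ and $L_1=V'\cap W'$. Thus $\tau$ factors as
$$\mathcal H(L)\to\mathcal H(V'\cap W')\to\mathcal H(L).$$
So $\tau$ has finite rank, and the direct limit is finite dimensional. ∎

### 4.3. Continuation

**Proposition 4.5.** *Let $\lambda:\Gamma\to\mathbb R$ be a submersion with fibers $\Gamma_\lambda$. Let $N$ be a window, and put $S_\lambda={\rm Inv}(N\cap\Gamma_\lambda)$. If $S_0\subset{\rm int}\,N$, then $HI(S_\lambda,\Gamma_\lambda)$ is independent of $\lambda$ near $0$.*

*Proof.* By Lemma 3.2, for small $\delta$ and $\epsilon$ all bi-infinite $\epsilon$-chains in $N\cap\{|\lambda|\le\delta\}$ lie in ${\rm int}\,N$. Build $L=V\cap W$ from the chains in this set, along which $\lambda$ may vary. Then $L$ is an index block for every $S_\lambda$ with $|\lambda|<\delta$.

Let $\lambda(t)$ be a path in $(-\delta,\delta)$ which is constant near $t=0$ and $t=1$. Carry out the construction of Proposition 3.3 on $\{(\gamma,t):\gamma\in\Gamma_{\lambda(t)}\}$, with a spray for which $\partial_h\kappa$ is onto along $|c|\cap L$. This gives a concordance from $\tau_{\lambda(0)}c$ to $\tau_{\lambda(1)}c$. So the maps $\tau_\lambda$ on $\mathcal H(L)$ coincide. ∎

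### 4.4. Attractor–repeller pairs

**Proposition 4.6.** *Let $S_a,S_r\subset S$ be disjoint isolated invariant sets. Suppose that every orbit in $S$ lies in $S_a$, lies in $S_r$, or runs from $S_r$ to $S_a$. Let $L$ be an index block for $S$, and let $L'$ be the set of states that have a forward orbit in $T$ converging to $S_r$.*

*Then $L'$ is closed in $L$ and backward invariant, $L'$ is an index block for $S_r$, and $L\setminus L'$ is an index block for $S_a$. In particular the three homologies form an exact triangle.*

*Proof.* Let $N$ isolate $S$. Let $N_a$ be an open neighborhood of $S_a$ whose closure misses $S_r$. We claim that there is an open neighborhood $N_a'\subset N_a$ of $S_a$ such that forward orbits in $T$ that start in $N_a'$ stay in $N_a$.

Such orbits stay in $N$ by (I2). If the claim failed, the argument of Lemma 3.2, applied at the first exit times, would give an orbit in $S$ which leaves $N_a$ and whose past lies in $\bar N_a$. This contradicts the hypothesis.

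By considering limit orbits, we see that a forward orbit in $T$ converges to $S_a$ if it meets $N_a'$, and converges to $S_r$ otherwise. Hence $L'$ is closed. It is clearly backward invariant.

Every transition of $L'$ begins an orbit that converges to $S_r$, so it avoids $N_a'$. This gives (I1) for $L'$. Property (I2) follows from (I2) for $L$ and Lemma 3.2 for the window $N\setminus N_a'$. Property (I3) is clear.

For $L\setminus L'$, property (I1) is clear and (I2) is the claim above. The closed set $L'$ misses $l(S_a)$, because an orbit from $l(S_a)$ can be preceded by a transition of $S_a$. This gives (I3). The triangle is Lemma 3.4(b). ∎

## 5. Elliptic equations as correspondences

Let $S$ be a compact invariant set of solutions of (1.1). A *slab* is a set $[a,b]\times P$. We use two standard facts of elliptic theory.

(E1) Solutions on a slab that are sufficiently $H^k$-close to restrictions of elements of $S$ are smooth for $a<s<b$. They are uniformly bounded in every $C^j$ on each slab $[a',b']\times P$ with $a<a'<b'<b$. The same holds for $H^k$-bounded solutions of $D_u\xi=0$, $u\in S$. This is the Schauder theory of [ADN].

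(E2) For $u\in S$, the operator $D_u$ has a parametrix [Hö, Ch. 19–20]. Hence $D_u$, acting on $H^k$ of a slab, has closed range of finite codimension. The annihilator of the range consists of smooth sections on $\mathbb R\times P$ and $\mathbb R\times\partial P$ that are supported in the slab.

### 5.1. Solutions on thin slabs

The annihilators for the slabs $[0,\epsilon]\times P$ form a nested family of finite dimensional spaces with zero intersection. So $D_u$ is onto for small $\epsilon$. Surjectivity is an open condition in $u$ and passes to smaller slabs. One $\epsilon$ therefore works for all $u\in S$. After rescaling $s$, we may assume that $D_u$ is onto on $[0,3]\times P$.

Let $X$ be a small neighborhood of $S|_{[0,1]\times P}$ in the set of $H^k$-solutions on $[0,1]\times P$. Define $\Gamma$ in the same way on $[0,3]\times P$. By the implicit function theorem, these are Hilbert submanifolds of the Sobolev spaces of maps to $\mathbb R^\nu$. Put
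$$l\gamma=\gamma|_{[0,1]\times P},\qquad r\gamma=\gamma(\cdot+2)|_{[0,1]\times P},$$
$$\pi(x)=\chi(s)\,x\in E=H^k([0,1]\times P,\mathbb R^\nu).$$
We write $\equiv$ for equality modulo compact operators.

**Lemma 5.1.** *Let $x_0\in S|_{[0,1]\times P}$. There is a splitting $T_{x_0}X=E^+\oplus E^-$ such that $\chi|_{E^+}$ and $(1-\chi)|_{E^-}$ are compact. For every such splitting, orthogonal projection to $T_{x_0}X$ is a split chart near $x_0$.*

*Proof.* Let $\Pi$ be the orthogonal projection of $E$ onto $T_{x_0}X=\ker D_{x_0}$. For $\xi$ in this kernel, $D_{x_0}(\chi\xi)=[D_{x_0},\chi]\xi$ depends compactly on $\xi$. Since $D_{x_0}$ is onto, it follows that $\chi\Pi\equiv\Pi\chi\Pi$. Also $\chi^*\equiv\chi$ on $E$, so $\chi\Pi\equiv\Pi\chi$.

By (E1), $\chi(1-\chi)\Pi$ is compact. Thus $\Pi\chi\Pi$ is a self-adjoint idempotent modulo compact operators. A spectral projection of its self-adjoint part gives the splitting.

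For any splitting as in the statement, the components $\Pi^\pm$ of $\Pi$ satisfy $\Pi^-\equiv\chi\Pi\equiv\Pi\chi$. So for a bounded set $A$, precompactness of $\chi A$ implies precompactness of $\Pi^-A$.

For the converse, let $x_n\in X$ lie in a small neighborhood of $x_0$, and suppose that $\Pi\chi x_n$ converges. By (E1) we may assume that $x_n$ converges smoothly on $[\frac14,\frac34]\times P$. Consider
$$y=x_j+\chi\,(x_n-x_j),\qquad n,j\to\infty.$$
This map solves the equation outside the middle third of the slab, and $y-x_j\to0$ smoothly on $[\frac14,\frac34]\times P$. Projecting its values to $M$ therefore changes it by $o(1)$ in $H^k$, and gives a map on which $F$ is $o(1)$.

Since $F$ is transverse to zero near $x_0$, the distance from $y$ to $X$ tends to zero. Secants $v$ of $X$ near $x_0$ satisfy $\|v\|\le2\|\Pi v\|$. Hence
$$\|\chi(x_n-x_j)\|\le2\|\Pi\chi(x_n-x_j)\|+o(1)\to0.$$
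So $\pi(x_n)$ converges. ∎

**Proposition 5.2.** *For small enough neighborhoods, $X$ is polarized and $\Gamma$ is a Fredholm correspondence. If $S$ is isolated, then $S|_{[0,3]\times P}$ is an isolated invariant set of $\Gamma$, and its orbits correspond to the elements of $S$.*

*Proof.* Replace $X$ by the union of the charts of Lemma 5.1. On a small closed neighborhood $N$, the sets $\chi\,l(N)$ and $(1-\chi)\,r(N)$ are precompact by (E1). This gives (W1) and (W2). Suppose that $l\gamma_n$ and $r\gamma_n$ converge. By (E1), $\gamma_n$ also subconverges on $[\frac12,\frac52]\times P$, which gives (W3).

The Fredholm condition is open, so it suffices to check it at restrictions $\gamma$ of elements of $S$. Given $a\in E^+_{l\gamma}$ and $b\in E^-_{r\gamma}$, let $\eta(a,b)$ be the section
$$\eta(a,b)=\begin{cases}(1-\chi)a&\text{on }[0,1]\times P,\\ 0&\text{on }[1,2]\times P,\\ (\chi b)(\cdot-2)&\text{on }[2,3]\times P.\end{cases}$$
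The operator $D_\gamma\eta$ is compact. So $\eta$ differs by a compact operator from a map into $T_\gamma\Gamma$.

Let $A\xi=(\Pi^+l\xi,\Pi^-r\xi)$. Then $A\eta\equiv{\rm id}$. On $T_\gamma\Gamma$, the operator $\eta A$ equals, modulo compact operators, multiplication by a function of $s$ which is $1$ near $s=0$ and $s=3$. By (E1), $\eta A\equiv{\rm id}$. Thus $A$ is Fredholm.

Finally, a bi-infinite orbit in a small window glues to a smooth entire solution. By (E1) its transitions are $C^\infty$-close to those of $S$ on $[\frac12,\frac52]\times P$. So all its jets are close to jets of $S$, and it belongs to $S$. ∎

We define $HI(S,F)$ as the homology of this isolated invariant set of $\Gamma$.

### 5.2. Proof of Theorem A (i)–(iii)

Part (i) follows from Theorem 4.4.

For (ii), reparametrize the family so that it is constant near the ends, and extend it to $\lambda\in\mathbb R$. One rescaling of $s$ works for the whole compact continuation. It suffices to prove that the homology is locally constant, say near $\lambda=0$.

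Let $\mathcal X=\bigcup_\lambda X_\lambda\times\{\lambda\}$ and $K=S_0|_{[0,1]\times P}$. The proof of Lemma 5.1 applies to $\mathcal X$ near $K$. The tangent space gains one dimension, and in the last step one passes to a subsequence along which $\lambda_n$ converges.

Compose finitely many maps $x\mapsto x+t\beta_i(x)v_i$ in split charts of $\mathcal X$, where $d\lambda(v_i)>0$ on the support of $\beta_i\ge0$. This gives a one-parameter spray $\kappa_t$ with $d\lambda(\partial_t\kappa)>0$ along $K$. Near $K$ we can then define $\rho:\mathcal X\to X_0$ by $\rho(\kappa_tx)=x$ for $x\in X_0$.

The map $(\rho,\lambda)$ is a diffeomorphism near $K$, and a set is horizontal exactly when its image under $\rho$ is. So $\rho$ identifies the polarized manifolds $X_\lambda$ near $K$. The maps $\rho l$ and $\rho r$ make $\bigcup_\lambda\Gamma_\lambda\times\{\lambda\}$ a Fredholm correspondence on a neighborhood of $K$ in $X_0$.

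Since the continuation is compact and isolated, a small window $N$ satisfies ${\rm Inv}(N\cap\Gamma_\lambda)=S_\lambda|_{[0,3]\times P}$ for small $\lambda$. Proposition 4.5 now gives (ii). The same argument, applied to the family of rescalings of one equation, shows that $HI(S,F)$ does not depend on the thickness of the slab.

For (iii), note that two solutions in $S$ with a common jet can be spliced, and that the result lies in $S$. Since no solution runs from $S_a$ to $S_r$, these two sets have no jet in common. A solution whose jets stay near those of one of them lies in $S$ and is not a connecting solution. Hence $S_a$ and $S_r$ are isolated, and they have disjoint sets of transitions. Apply Proposition 4.6. ∎

## 6. Hyperbolic equilibria and Floer homology

### 6.1. The homology of an equilibrium

For $u\in S$ with orbit $(\gamma_n)$, define the linearized orbit equation
$$\Delta_u:\ell^2(T_{\gamma_n}\Gamma)\to\ell^2(T_{r\gamma_n}X),\qquad(\xi_n)\mapsto(dl\,\xi_{n+1}-dr\,\xi_n).$$

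**Lemma 6.1.** *$\Delta_u$ has the same kernel and cokernel as $D_u$ on $H^k(\mathbb R\times P)$.*

*Proof.* Restriction and difference give an exact sequence
$$0\to H^k(\mathbb R\times P)\to\bigoplus_nH^k([2n,2n+3]\times P)\to\bigoplus_nH^k([2n,2n+1]\times P)\to0$$
with Hilbert sums. There is a similar sequence for the target of $D_u$. By compactness of $S$, the operator $D_u$ is onto on the slabs with uniformly bounded right inverses. Apply the snake lemma. ∎

*Proof of Theorem A (iv).* The operator $\Delta_p$ is invertible and has constant coefficients. So $z\,dl-dr$ is invertible for $z$ in an annulus around the unit circle. The inverse of $\Delta_p$ is thus a convolution with an exponentially decaying kernel, and $\Delta_p$ is also invertible on $\ell^\infty$.

By the implicit function theorem in $\ell^\infty$, the equilibrium is isolated, and the forward and backward orbits near it form manifolds. Solving $\Delta_p\xi=\delta$, with $\delta$ concentrated at one site, gives
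$$T_pX=E^s\oplus E^u.$$
It also shows that $E^s$ and $E^u$ are isomorphic images of the tangent spaces of these two manifolds. Hence the manifolds embed in $X$ near $p$, as local stable and unstable manifolds $W^s(p)$ and $W^u(p)$. The shift acts on $W^s(p)$, and its derivative at $p$ has spectral radius less than one.

Along half-orbits close to $p$, the linearized orbit equation on the half-line is onto. Its kernel is the tangent space of $W^s(p)$ or $W^u(p)$. We record the consequence:

(6.1) *If $u$ runs from $q$ to $p$, both hyperbolic, then replacing the two ends of its orbit by $W^u(q)$ and $W^s(p)$ changes neither the kernel nor the cokernel of $\Delta_u$.*

By (E1), $\chi|_{E^s}$ and $(1-\chi)|_{E^u}$ are compact. Lemma 5.1 gives a split chart in which $W^s(p)$ is the graph of a map $w$ from a ball in $E^s$ to $E^u$. Since $W^s(p)$ is horizontal, $w$ has precompact image. So $(\varphi^+,\varphi^--w\varphi^+)$ is again split. We call it the *adapted chart*.

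Let $B\subset E^s$ be a small ball for a norm in which the shift contracts. By (4.2), the block $L_p=B\times\{0\}$ computes $HI(\{p\},F)$. By Lemma 2.7, $\mathcal H(L_p)=\mathbb F_2$, generated by a small piece of $W^u(p)$.

The cycle $\tau W^u(p)$ has exactly one zero on $L_p$, namely the constant orbit. By (6.1) this zero is regular of index zero. Hence $\tau={\rm id}$, and transport along $p$ is the identity. ∎

### 6.2. The Floer complex

*Proof of Theorem A (v).* For a nonconstant solution from $q$ to $p$, the kernel of $D_u$ contains $\partial_su$. So $\mu(q)>\mu(p)$.

*The grading.* Near $p$, trivialize $\hat X$ by adding $\mu(p)$ to the index in the adapted chart. Then $W^u(p)$ has degree $\mu(p)$. By (6.1), transporting $W^u(q)$ along a solution $u$ to $p$ gives index ${\rm ind}\,D_u$ in the adapted chart at $p$, hence degree $\mu(q)$. So each orbit in $S$ carries a trivialization that agrees with the given ones at both ends.

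We claim that it also agrees with the one at $p$ whenever the orbit passes close enough to $p$. We use induction on $\mu(p)$. Suppose that a sequence of orbits passes closer and closer to $p$ and disagrees there. These orbits must later leave a small isolating window of $p$. In the limit they follow a nonconstant orbit from $p$ to some $p'$ with $\mu(p')<\mu(p)$. They then disagree arbitrarily close to $p'$, contrary to the induction hypothesis.

By the claim, the trivialization depends continuously on $u\in S$. Orbits with a common state give the same trivialization there, because they can be spliced. So $S$ is graded.

*The filtration.* Take the reduced index block $L$ obtained from an isolating window. Let $L_d$ consist of the states that have no forward orbit converging to an equilibrium with $\mu>d$. By Proposition 4.6, the $L_d$ form an increasing sequence of open blocks. Moreover $L_d\setminus L_{d-1}$ is a reduced index block for the equilibria with $\mu=d$.

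By (4.2), the space $I(L_d\setminus L_{d-1})$ is concentrated in degree $d$, and the cycles $W^u(q)$ with $\mu(q)=d$ form a basis. As in cellular homology, $I(L)$ is therefore the homology of the complex with boundary
$$I(L_d\setminus L_{d-1})\xrightarrow{\partial}I(L_{d-1})\to I(L_{d-1}\setminus L_{d-2}).$$

*The boundary.* By (2.2), the image of the generator $q$ is $c=(W^u(q),{\rm incl},f-a)$. For a solution $u$ from $q$ to $p$ with $\mu(p)=d-1$, define a function $f_u:\mathbb R\to[0,1]$ as follows. If $u(\cdot+s)|_{(-\infty,1]\times P}$ is one of the backward orbits that make up $W^u(q)$, then $f_u(s)$ is the value of $f$ at its final state. Otherwise $f_u(s)=0$.

Since $f$ has small support, $f_u$ is smooth. It equals $1$ near $-\infty$ and $0$ near $+\infty$. The solutions in question form a $1$-manifold, so there are countably many up to translation. Choose $a$ to be a regular value of all the functions $f_u$.

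By compactness, for large $n$ all forward orbits of $L_{d-1}\setminus L_{d-2}$ that start in $|c|$ have entered $\bigcup_pL_p$ after $n$ steps. The zeros of $\tau^nc$ on $L_p$ are then exactly the solutions $u\in S$ from $q$ to $p$ with $f_u(0)=a$. Here we use that the forward orbit of such a solution lies in $L_{d-1}\setminus L_{d-2}$. Otherwise splicing would give a nonconstant solution from $q$ to an equilibrium with $\mu\ge d$.

The operator $D_u$ is onto, its kernel is spanned by $\partial_su$, and $f_u'(0)\ne0$. By (6.1), all these zeros are regular of index zero, and so they are finite in number. Each $f_u$ takes the value $a$ an odd number of times. By Lemma 2.7, the coefficient of $p$ is the number of connections from $q$ to $p$ up to translation, modulo two. ∎

*Proof of Theorem A (vi).* Here $X$ is finite dimensional and $l$ is a local diffeomorphism. Charts with $E^-=0$ grade every isolated invariant set and every continuation. In this grading a hyperbolic equilibrium has degree $\dim W^u$.

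By Reineck's theorem [Re], every isolated invariant set of a smooth flow continues to an isolated invariant set of a Morse–Smale gradient flow. For the latter, the Morse complex computes the homological Conley index [F2, RV]. Apply (ii) and (v). ∎

## 7. Floer's equation for arbitrary vector fields

### 7.1. Compactness

No action functional is available for (1.3). However, the symplectic area is increasing wherever it is large in absolute value, and this suffices.

**Lemma 7.1.** *The solutions of (1.3) with bounded gradient and contractible loops are uniformly bounded in every $C^j$. The bounds are uniform over compact families of pairs $(J,Y)$.*

*Proof.* For a contractible loop $x$, let $\mathcal A(x)$ be the integral of $\omega$ over a filling disc. The function $\mathcal A$ is bounded on each set $\{\|\dot x\|_{L^2}\le R\}$. Indeed, by Arzelà–Ascoli every loop in this set is $C^0$-close to one of finitely many loops. It is joined to that loop by a cylinder of short geodesics, whose area is bounded in terms of $R$.

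Put $\alpha(s)=\mathcal A(u(s,\cdot))$. By (1.3) and tameness,
$$\alpha'(s)=\int_{S^1}\omega(\partial_su,\partial_tu)\,dt\ge c\,\|\partial_tu(s,\cdot)\|_{L^2}^2-C, \tag{7.1}$$
with $c,C>0$ independent of $u$. Hence there is a constant $A$, independent of $u$, such that $|\alpha(s)|>A$ implies $\alpha'(s)\ge1$.

A solution with bounded gradient has bounded $\alpha$. If $\alpha(s)>A$ for some $s$, then $\alpha\to\infty$ in forward time. If $\alpha(s)<-A$, then $\alpha\to-\infty$ in backward time. Therefore $|\alpha|\le A$.

Integrating (7.1) and using the equation, we obtain a uniform bound for $\int|\nabla u|^2$ over slabs of length two.

Suppose that $\sup|\nabla u_n|\to\infty$. Rescale around points where the gradient is at least half its supremum. A subsequence converges to a nonconstant $J_t$-holomorphic plane of finite energy, for some fixed $t$. By removal of singularities [MS, Thm. 4.1.2], this plane extends to a sphere of positive symplectic area. That contradicts $\omega|_{\pi_2(M)}=0$.

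So the gradients are uniformly bounded, and elliptic regularity gives the higher bounds. ∎

### 7.2. Proof of Theorem B

By Lemma 7.1, $S$ is compact. A solution whose jets stay near those of $S$ has bounded gradient and contractible loops, so $S$ is isolated. For the same reasons, every smooth path of pairs $(J,Y)$ gives a continuation.

The space of tame almost complex structures is contractible. By Theorem A (ii), we may therefore replace (1.3) by
$$\partial_su+J(u)\partial_tu+\epsilon\nabla f(u)=0. \tag{7.2}$$
Here $J$ is compatible and independent of $t$, the function $f$ is Morse–Smale for the associated metric, and $\epsilon>0$ is small. The rest is the classical reduction to Morse theory [F2], which we include for completeness.

For $\epsilon=0$, the function $\alpha$ is monotone and bounded. So each solution has finite energy, extends to a sphere, and is constant. By compactness and translation invariance, $\sup|\nabla u|\to0$ uniformly as $\epsilon\to0$.

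Differentiating (7.2) in $\mathbb R^\nu$ gives an equation
$$\Delta u=Q(u)(\nabla u,\nabla u)+\epsilon R(u)\nabla u$$
with smooth coefficients. Hence $\xi=\partial_tu$ satisfies $|\Delta\xi|\le\delta(|\xi|+|\nabla\xi|)$, where $\delta\to0$ as $\epsilon\to0$.

Put $w(s)=\int_{S^1}|\xi|^2dt$. Since $\xi$ has mean zero in $t$, Wirtinger's inequality gives, for small $\delta$,
$$w''=2\int_{S^1}|\nabla\xi|^2dt+2\int_{S^1}\langle\xi,\Delta\xi\rangle\,dt\ge\int_{S^1}|\nabla\xi|^2dt\ge w.$$
As $w$ is bounded on $\mathbb R$, it vanishes. Thus $S$ consists exactly of the negative gradient lines of $\epsilon f$.

In a parallel unitary frame along such a line,
$$D_u=\partial_s+J_0\partial_t+A(s),$$
with $A$ uniformly small. This operator preserves the Fourier modes in $t$. On the nonzero modes it is invertible, being a small perturbation of $\partial_s+J_0\partial_t$. On the zero mode it is the linearized gradient equation.

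So the critical points of $f$ are hyperbolic equilibria, and each $D_u$ is onto with index equal to the difference of the Morse indices. By Theorem A (v), $HI(S,F)$ is the Morse homology of $f$, which is $H_*(M;\mathbb F_2)$. ∎

## References

[ADN] S. Agmon, A. Douglis and L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, *Comm. Pure Appl. Math.* 17 (1964).

[AM] A. Abbondandolo and P. Majer, A Morse complex for infinite dimensional manifolds, Part I, *Adv. Math.* 197 (2005).

[AV] S. Angenent and R. van der Vorst, A superquadratic indefinite elliptic system and its Morse–Conley–Floer homology, *Math. Z.* 231 (1999).

[BBV] B. Bakker, J. B. van den Berg and R. Vandervorst, A Floer homology approach to travelling waves in reaction-diffusion equations on cylinders, arXiv:1702.00772.

[Bl] B. Blackadar, *K-Theory for Operator Algebras*, 2nd ed., Cambridge University Press, 1998.

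[Br] G. Bredon, *Sheaf Theory*, 2nd ed., Springer, 1997.

[CJS] R. Cohen, J. Jones and G. Segal, Floer's infinite dimensional Morse theory and homotopy theory, in *The Floer Memorial Volume*, Birkhäuser, 1995.

[Co] C. Conley, *Isolated Invariant Sets and the Morse Index*, CBMS 38, AMS, 1978.

[F1] A. Floer, Symplectic fixed points and holomorphic spheres, *Comm. Math. Phys.* 120 (1989).

[F2] A. Floer, Witten's complex and infinite dimensional Morse theory, *J. Differential Geom.* 30 (1989).

[FR] J. Franks and D. Richeson, Shift equivalence and the Conley index, *Trans. Amer. Math. Soc.* 352 (2000).

[FSV] B. Fiedler, A. Scheel and M. Vishik, Large patterns of elliptic systems in infinite cylinders, *J. Math. Pures Appl.* 77 (1998).

[GIP] K. Gęba, M. Izydorek and A. Pruszko, The Conley index in Hilbert spaces and its applications, *Studia Math.* 134 (1999).

[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.

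[Iz] M. Izydorek, A cohomological Conley index in Hilbert spaces and applications to strongly indefinite problems, *J. Differential Equations* 170 (2001).

[Jo] D. Joyce, Some new homology and cohomology theories of manifolds and orbifolds, arXiv:1509.05672.

[Ku] N. Kuiper, The homotopy type of the unitary group of Hilbert space, *Topology* 3 (1965).

[Li] M. Lipyanskiy, Geometric cycles in Floer theory, arXiv:1409.1126.

[Ma] C. Manolescu, Seiberg–Witten–Floer stable homotopy type of three-manifolds with $b_1=0$, *Geom. Topol.* 7 (2003).

[Mr] M. Mrozek, Leray functor and cohomological Conley index for discrete dynamical systems, *Trans. Amer. Math. Soc.* 318 (1990).

[MS] D. McDuff and D. Salamon, *J-holomorphic Curves and Symplectic Topology*, 2nd ed., AMS, 2012.

[MZ] A. Mielke and S. Zelik, Infinite-dimensional trajectory attractors of elliptic boundary-value problems in cylindrical domains, *Russian Math. Surveys* 57 (2002).

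[Re] J. Reineck, Continuation to gradient flows, *Duke Math. J.* 64 (1991).

[RV] T. O. Rot and R. C. A. M. Vandervorst, Morse–Conley–Floer homology, *J. Topol. Anal.* 6 (2014), arXiv:1305.4074.

[Sm] S. Smale, An infinite dimensional version of Sard's theorem, *Amer. J. Math.* 87 (1965).
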